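# A short proof of the sharp worst-case gap for randomly rotated GPTQ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li (arXiv:2611.01669) determined the worst-case rate gap between Haar-rotated GPTQ and WaterSIC. The result has two halves: a limit theorem for the Cholesky pivots of a randomly rotated matrix, and the solution of an extremal problem over spectra. We give short, self-contained proofs of both. The first follows from one algebraic identity and a Chernoff bound. The second follows from a chord inequality, an integration by parts and an exact formula for two-point spectra. The proofs also give more: explicit tail bounds for every pivot, and uniqueness of the extremal spectrum.

## 1. Introduction

### 1.1 Definitions

Let $\Sigma$ be a positive definite $n\times n$ matrix with leading principal blocks $\Sigma^{(k)}$. Its *pivots* and its *gap* are

$$
\pi_k=\frac{\det\Sigma^{(k)}}{\det\Sigma^{(k-1)}},\qquad 
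\Delta(\Sigma)=\frac12\log_2\frac{\frac1n\sum_k\pi_k}{(\det\Sigma)^{1/n}} .
$$

At high rate, entropy-coded GPTQ needs $\Delta(\Sigma)$ more bits per weight than WaterSIC. Ordentlich and Polyanskiy [2] asked how large this gap can be after a random rotation of $\Sigma$.

Fix $0<\epsilon<1$, and put $\kappa=1/\epsilon$ and $L=\ln\kappa$. Let $\mathcal P_\epsilon$ be the set of probability measures on $[\epsilon,1]$. Write AM, GM and HM for the arithmetic, geometric and harmonic means. For $\nu\in\mathcal P_\epsilon$, $t\in[0,1]$ and $h>0$, set

$$
m=tx+(1-t)h,\qquad H_\nu(t,h)=\int\frac{x-h}{m}\,d\nu(x).
$$

Then $H_\nu(t,\epsilon)\ge0\ge H_\nu(t,1)$, and

$$
\partial_hH_\nu=-\int\frac{x}{m^2}\,d\nu<0,\qquad 
\partial_tH_\nu=-\int\frac{(x-h)^2}{m^2}\,d\nu\le0. \tag{1}
$$

So $H_\nu(t,\cdot)$ has a unique zero $h_\nu(t)$, which lies in $[\epsilon,1]$. By the implicit function theorem, $h_\nu$ is $C^1$ and non-increasing on $[0,1]$. Its end values are $h_\nu(0)=\mathrm{AM}(\nu)$ and $h_\nu(1)=\mathrm{HM}(\nu)$. Define

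$$
D(\nu)=\int_0^1h_\nu(t)\,dt,\qquad \Delta(\nu)=\frac12\log_2\frac{D(\nu)}{\mathrm{GM}(\nu)} .
$$

These are the objects of [1]. There $h_\nu(t)$ is defined for $0<t<1$ as $ts/(1-t)$, where $s$ solves $\int\frac{x}{x+s}\,d\nu=t$. The definitions agree because $\frac{x}{x+s}-t=t(1-t)\frac{x-h}{m}$ when $h=ts/(1-t)$.

### 1.2 The theorems

**Theorem 1 (pivots).** *Let $\Lambda_n$ be an $n\times n$ diagonal matrix with entries in $[\epsilon,1]$ and empirical spectral measure $\nu_n$. Let $V_n$ be Haar distributed on $O(n)$, and let $\pi_k$ be the pivots of $V_n^\top\Lambda_nV_n$. For all $1\le k\le n$ and $r>0$,*

$$
\Pr\Big(|\pi_k-h_{\nu_n}(k/n)|>r+\frac{2\kappa^2}{n}\Big)\le4\exp\Big(-\frac{nr^2}{160\,\kappa^5}\Big). \tag{2}
$$

*Consequently, the three quantities*

$$
\max_{1\le k\le n}|\pi_k-h_{\nu_n}(k/n)|,\qquad
\Big|\frac1n\sum_k\pi_k-D(\nu_n)\Big|,\qquad
|\Delta(V_n^\top\Lambda_nV_n)-\Delta(\nu_n)|
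$$

*tend to $0$ almost surely. The probability that any of them exceeds $r$ is at most $c_1ne^{-c_2n}$, where $c_1,c_2>0$ depend only on $\epsilon$ and $r$. If $\nu_n\Rightarrow\nu$, then $\nu$ may replace $\nu_n$ in the limits.*

**Theorem 2 (worst case).** *Let $\nu_q=(1-q)\delta_\epsilon+q\delta_1$ and $\Delta^*=\sup_{\nu\in\mathcal P_\epsilon}\Delta(\nu)$.*

*(i) The supremum is attained by exactly one measure. It is $\nu_{q^*}$ for some $q^*\in(0,1)$.*

*(ii) As $\epsilon\to0$, we have $q^*\sim2/L$ and*

$$
\Delta^*=\tfrac12\log_2\kappa-\log_2\ln\kappa+\tfrac12-\tfrac1{\ln2}+O(1/L).
$$

*(iii) The worst gap without rotation is*

$$
\sup_{\nu\in\mathcal P_\epsilon}\tfrac12\log_2\frac{\mathrm{AM}(\nu)}{\mathrm{GM}(\nu)}
=\tfrac12\log_2\kappa-\tfrac12\log_2\ln\kappa-\tfrac1{2\ln2}+O(\epsilon L).
$$

*So in the worst case rotation saves $\frac12\log_2\ln\kappa-\frac12+\frac1{2\ln2}+o(1)$ bits.*

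*(iv) If $\Sigma_n$ has condition number at most $\kappa$, then $\Pr(\Delta(V_n^\top\Sigma_nV_n)>\Delta^*+r)\le c_1ne^{-c_2n}$. Almost surely $\limsup_n\Delta(V_n^\top\Sigma_nV_n)\le\Delta^*$, with equality for spectra at the quantiles of $\nu_{q^*}$.*

These statements contain Theorems 1 and 2 and Corollary 1 of [1]. The remaining theorem of [1] treats a second normalization. It follows from the same tools and is proved in Section 4.

### 1.3 Previous work

The equation defining $h_\nu$ goes back to Newman's work on Lyapunov exponents [3]. Kargin [4] identified its solution with the reciprocal of Voiculescu's $S$-transform at $-t$. Gorin and Sun [5, Appendix B] expressed the $S$-transform through the limiting Cholesky decomposition of unitarily invariant matrices. Arizmendi, Fujie, Perales and Ueda [6] proved the corresponding limit for ratios of normalized elementary symmetric polynomials, which are ratios of *expected* minors.

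The uniform almost sure limit and the worst-case analysis are due to Li [1]. I know of no other proof of these results.

### 1.4 What is new

The main contribution is a simpler argument at each stage.

| Stage | Proof in [1] | Proof here |
|---|---|---|
| Limit of the pivots | Hanson–Wright; a Gaussian matrix model; a smallest singular value bound; leave-one-out estimates; stability of a fixed-point equation; interlacing and a grid | Identity (5) and one Chernoff bound, used twice |
| Reduction to two atoms | Weak compactness; a Gateaux derivative with domination estimates; first-order conditions; a logistic convolution lemma | A chord inequality and an integration by parts |
| Asymptotics | Two-sided estimates and three cases | Taylor expansion of the exact formula (9) |

Three conclusions are also new.

- The explicit bound (2) covers every pivot, whereas [1] treats $k\ge\delta n$.
- Formula (9) gives $D(\nu_q)$ in closed form.
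- The maximizer $q^*$ is unique. This was observed numerically in [1] and left unproved.

No result from the references is used in the proofs.

## 2. Proof of Theorem 1

The $k$-th column of a Haar matrix is uniform on one sphere given the later columns, and on another sphere given the earlier columns. We express $\pi_k-h$ through two quadratic forms in this column, one for each sphere, whose conditional means nearly cancel.

We need one standard Chernoff bound. Its proof follows the method of Dasgupta and Gupta [8]. Throughout, $\|\cdot\|$ is the operator norm.

**Lemma 1.** *Let $v$ be uniform on the unit sphere of a $d$-dimensional subspace $E\subseteq\mathbb R^n$. Let $N$ be an $n\times n$ matrix that vanishes on $E^\perp$, with $\|N\|\le\sigma$. Then for $r>0$,*

$$
\Pr\big(|v^\top Nv-\tfrac1d\operatorname{tr}N|>r\big)\le2e^{-dr^2/(40\sigma^2)}.
$$

*Proof.* We may assume $\sigma=1$. The quadratic form $x^\top Nx$ on $E$ has eigenvalues $\mu_1,\dots,\mu_d\in[-1,1]$, with mean $\bar\mu=\frac1d\operatorname{tr}N$. So we may also assume $r\le2$. Put $\beta_i=\mu_i-\bar\mu-r$. Then

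$$
\beta_i\le2,\qquad \sum\beta_i=-dr,\qquad \sum\beta_i^2\le d(1+r^2)\le5d.
$$

Write $v=\xi/|\xi|$ with $\xi$ standard Gaussian in $E$. In the eigenbasis, the upper deviation is the event $\sum\beta_i\xi_i^2>0$. For $x\le\frac14$ we have $\mathbb Ee^{x\xi_i^2}=(1-2x)^{-1/2}\le e^{x+2x^2}$. With $\theta=r/20$, the event therefore has probability at most

$$
\mathbb E\,e^{\theta\sum\beta_i\xi_i^2}\le e^{-\theta dr+10\theta^2d}=e^{-dr^2/40}.
$$

For the lower deviation, replace $N$ by $-N$. ∎

Fix $n$ and $k$, and abbreviate

$$
t=k/n,\qquad h=h_{\nu_n}(t),\qquad \pi=\pi_k,\qquad \Lambda=\Lambda_n,\qquad S=\Lambda^{1/2}.
$$

Let $v_1,\dots,v_n$ be the columns of $V_n$. Put $v=v_k$ and $E_j=\operatorname{span}(v_1,\dots,v_j)$.

**Step 1: an identity.** The matrix $V_n^\top\Lambda V_n$ is the Gram matrix of $Sv_1,\dots,Sv_n$, so its pivots are the squared Gram–Schmidt lengths of these vectors. Let $u$ be the $k$-th Gram–Schmidt unit vector. Let $P$ and $Q$ be the orthogonal projections onto $SE_k$ and $(SE_{k-1})^\perp$, respectively. Then

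$$
P+Q=I+uu^\top,\qquad QSv=\sqrt\pi\,u,\qquad PS^{-1}v=u/\sqrt\pi. \tag{3}
$$

The first two relations restate Gram–Schmidt. The third holds because $S^{-1}v$ is orthogonal to $SE_{k-1}$ and has inner product $1$ with $Sv$. Taking norms in (3) gives $\epsilon\le\pi\le1$.

Define the deterministic diagonal matrices $M=t\Lambda+(1-t)hI$ and $C=(\Lambda-hI)M^{-1}$. The definition of $h$ says exactly that $C$ has trace zero. Since $\epsilon I\preceq M\preceq I$, we have

$$
\operatorname{tr}C=0,\qquad\|C\|\le\kappa,\qquad tC=I-hM^{-1}\preceq(1-\epsilon)I. \tag{4}
$$

The two quadratic forms are

$$
a=t\,v^\top SCPS^{-1}v,\qquad b=(1-t)\,v^\top S^{-1}CQSv .
$$

By (3) and $MC=\Lambda-hI$,

$$
\pi a+hb=\sqrt\pi\;v^\top S^{-1}MCu=\sqrt\pi\,\big(v^\top Su-h\,v^\top S^{-1}u\big)=\pi-h. \tag{5}
$$

**Step 2: two spheres.**

- Given $v_{k+1},\dots,v_n$, the projection $P$ is fixed and $v$ is uniform on the unit sphere of $E_k$. The matrix $PS^{-1}$ vanishes on $E_k^\perp$.
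- Given $v_1,\dots,v_{k-1}$, the projection $Q$ is fixed and $v$ is uniform on the unit sphere of $E_{k-1}^\perp$. The matrix $QS$ vanishes on $E_{k-1}$.

So Lemma 1 applies conditionally to $a$ with $d=k$, and to $b$ with $d=n-k+1$. Because $\|S\|\,\|S^{-1}\|\le\sqrt\kappa$, we may take $\sigma=(d/n)\kappa^{3/2}$ in both cases. The centres given by the lemma are

$$
\bar a=\frac1n\operatorname{tr}(CP),\qquad 
\bar b=\frac1n\Big(1-\frac1{n-k+1}\Big)\operatorname{tr}(CQ).
$$

Since $d/\sigma^2\ge n/\kappa^3$, a union bound shows that

$$
|a-\bar a|\le\epsilon r/2\quad\text{and}\quad|b-\bar b|\le\epsilon r/2 \tag{6}
$$

outside an event of probability at most $4\exp(-nr^2/(160\kappa^5))$.

**Step 3: the centres cancel.** The projections $P$ and $Q$ have ranks $k$ and $n-k+1$. By (4) and $P+Q=I+uu^\top$, every realization of $V_n$ satisfies

$$
\bar a=\frac1k\operatorname{tr}(tCP)\le1-\epsilon,\qquad
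|\bar a+\bar b|=\frac1n\Big|u^\top Cu-\frac{\operatorname{tr}(CQ)}{n-k+1}\Big|\le\frac{2\kappa}n .
$$

Rewrite (5) as

$$
(1-\bar a)(\pi-h)=\pi(a-\bar a)+h(b-\bar b)+h(\bar a+\bar b).
$$

When (6) holds, this gives $\epsilon|\pi-h|\le\epsilon r+2\kappa/n$. That proves (2).

**The consequences.** Let $Z$ be the first of the three quantities in the theorem. The second is at most $Z+1/n$, because $h_{\nu_n}$ is monotone with values in $[0,1]$. The third is at most $\kappa(Z+1/n)$, because $(\det\Lambda_n)^{1/n}=\mathrm{GM}(\nu_n)$ and $\frac12\log_2$ is $\kappa$-Lipschitz on $[\epsilon,1]$. A union bound over $k$ in (2) gives the bound $c_1ne^{-c_2n}$, after enlarging $c_1$ to cover small $n$. Borel–Cantelli gives almost sure convergence.

Finally, suppose $\nu_n\Rightarrow\nu$. Then $H_{\nu_n}\to H_\nu$ pointwise on $[0,1]\times[\epsilon,1]$. By (1), these functions share a Lipschitz constant on this rectangle, so the convergence is uniform. Also by (1), $\partial_hH_\nu\le-\epsilon$ there. Hence

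$$
\sup_t|h_{\nu_n}(t)-h_\nu(t)|\le\kappa\sup|H_{\nu_n}-H_\nu|\to0 .
$$

Thus $D(\nu_n)\to D(\nu)$. Since $\mathrm{GM}(\nu_n)\to\mathrm{GM}(\nu)$, also $\Delta(\nu_n)\to\Delta(\nu)$. ∎

## 3. Proof of Theorem 2

### 3.1 Reduction to two atoms

**Lemma 2.** *Let $\nu,\mu\in\mathcal P_\epsilon$ have the same geometric mean. If $\int\ln(x+s)\,d\nu<\int\ln(x+s)\,d\mu$ for all $s>0$, then $D(\nu)<D(\mu)$.*

*Proof.* Put

$$
G_\nu(t,h)=\int\ln\big(tx+(1-t)h\big)\,d\nu(x)-(1-t)\ln h .
$$

Then $G_\nu(0,h)=0$ and $G_\nu(1,h)=\ln\mathrm{GM}(\nu)$. Moreover,

$$
\partial_hG_\nu=-\frac{t(1-t)}hH_\nu,\qquad\partial_tG_\nu=H_\nu+\ln h .
$$

So $h_\nu(t)$ minimizes $G_\nu(t,\cdot)$, and $\frac d{dt}G_\nu(t,h_\nu(t))=\ln h_\nu(t)$. That is,

$$
F_\nu(t):=\int_0^t\ln h_\nu=\min_{h>0}G_\nu(t,h). \tag{7}
$$

The hypothesis with $s=(1-t)h/t$ gives $G_\nu<G_\mu$ for $0<t<1$. Hence $F_\mu-F_\nu$ is positive on $(0,1)$ and vanishes at both ends. In particular $h_\mu\not\equiv h_\nu$. Using $y-x>x\ln(y/x)$ for $y\ne x$ and integrating by parts,

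$$
D(\mu)-D(\nu)>\int_0^1h_\nu\,(F_\mu-F_\nu)'\,dt=\int_0^1(-h_\nu')\,(F_\mu-F_\nu)\,dt\ge0.\qquad∎
$$

The last line is the classical majorization argument of Hardy, Littlewood and Pólya [9]. A formula equivalent to (7) appears in [1, Lemma A.5], where it is not used to compare spectra. Related variational formulas for free compression are in [7].

Given $\nu\in\mathcal P_\epsilon$, choose $q\in[0,1]$ so that $\mathrm{GM}(\nu)=\epsilon^{1-q}=\mathrm{GM}(\nu_q)$. For $s>0$, the function $\ln(x+s)$ is strictly convex in the variable $\ln x$. It therefore lies strictly below its chord for $\ln\epsilon<\ln x<0$. Integrating against $\nu$ gives the hypothesis of Lemma 2 with $\mu=\nu_q$, unless $\nu=\nu_q$. Thus

$$
\Delta(\nu)<\Delta(\nu_q)\quad\text{unless }\nu=\nu_q. \tag{8}
$$

### 3.2 An exact formula for two atoms

Let $0<q<1$ and $z=(1-\epsilon)q$. The function $h_{\nu_q}$ decreases from $\mathrm{AM}=\epsilon+z$ to $\mathrm{HM}=\epsilon/(1-z)$, and both values lie in $(\epsilon,1)$. Its defining equation is

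$$
\frac{q(1-h)}{h+t(1-h)}=\frac{(1-q)(h-\epsilon)}{h-t(h-\epsilon)} .
$$

After taking reciprocals this is linear in $t$, with solution

$$
t=1+\frac{q\epsilon}{h-\epsilon}-\frac{1-q}{1-h}.
$$

We compute the area under the graph by integrating in $h$:

$$
D(\nu_q)=\mathrm{HM}+\int_{\mathrm{HM}}^{\mathrm{AM}}t\,dh
=\mathrm{AM}+q\epsilon\ln\frac{\mathrm{AM}-\epsilon}{\mathrm{HM}-\epsilon}+(1-q)\ln\frac{1-\mathrm{AM}}{1-\mathrm{HM}} .
$$

The two ratios equal $(1-z)/\epsilon$ and $1-z$. Since $q\epsilon+1-q=1-z$, we obtain

$$
\boxed{D_q:=D(\nu_q)=\epsilon(1+qL)+g\big((1-\epsilon)q\big),} \tag{9}
$$

where

$$
g(z)=z+(1-z)\ln(1-z)=\sum_{j\ge2}\frac{z^j}{j(j-1)} .
$$

The formula also gives the correct end values $D_0=\epsilon$ and $D_1=1$. For all $q\in[0,1]$,

$$
\Delta(\nu_q)=\tfrac12\log_2\big(\kappa D_qe^{-qL}\big). \tag{10}
$$

For example, $\kappa=10^4$ and $q=0.225$ give $D_q\approx0.02776$ and $\Delta\approx2.564$, matching the numerical value in [1].

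### 3.3 The four assertions

**(i)** The function (10) is continuous on $[0,1]$ and vanishes at both ends. It is positive inside, by (8) applied to the point mass at $\epsilon^{1-q}$. So by (8) the supremum $\Delta^*$ is attained, and only at measures $\nu_q$ with $0<q<1$.

For uniqueness, note that a maximizing $q$ is a zero of $f(q)=D_q'-LD_q$. From $D_q'=\epsilon L-(1-\epsilon)\ln(1-z)$ we get $f(0)=f(1)=0$ and

$$
f''(q)=(1-\epsilon)^2\,\frac{1-\epsilon-L(1-z)}{(1-z)^2}.
$$

This has at most one zero. By Rolle's theorem, $f$ has at most three zeros in $[0,1]$, hence at most one in $(0,1)$.

**(ii)** Let $L\ge2$. By (9), $D_q=\frac12q^2+O(q^3+\epsilon L)$ uniformly for $q\in[0,1]$. Substitute $w=qL$. Since $w^3e^{-w}$ is bounded and $\epsilon L^3=O(1/L)$,

$$
L^2D_qe^{-qL}=\tfrac12w^2e^{-w}+O(1/L)\qquad\text{uniformly for }w\in[0,L].
$$

The function $\frac12w^2e^{-w}$ increases to its maximum $2/e^2$ at $w=2$ and then decreases. So $q^*L\to2$, and (10) gives

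$$
\Delta^*=\tfrac12\log_2\frac{2\kappa}{e^2L^2}+O(1/L).
$$

**(iii)** The function $x$ is also convex in $\ln x$. So $\mathrm{AM}(\nu)\le\mathrm{AM}(\nu_q)$ when the geometric means agree, and it suffices to maximize

$$
\frac{\mathrm{AM}(\nu_q)}{\mathrm{GM}(\nu_q)}=\kappa\,(q+O(\epsilon))\,e^{-qL}=\frac\kappa L\big(we^{-w}+O(\epsilon L)\big).
$$

The maximum is $\frac{\kappa}{eL}(1+O(\epsilon L))$.

**(iv)** The gap is scale invariant and Haar measure is orthogonally invariant. So $\Delta(V_n^\top\Sigma_nV_n)$ has the same law as $\Delta(V_n^\top\Lambda_nV_n)$ for a diagonal $\Lambda_n$ with entries in $[\epsilon,1]$. The upper bounds follow from Theorem 1, the inequality $\Delta(\nu_n)\le\Delta^*$ and Borel–Cantelli. For spectra at the quantiles of $\nu_{q^*}$ we have $\nu_n\Rightarrow\nu_{q^*}$, which gives equality. ∎

## 4. Supplement: the other normalization

By scaling, $D$, $\Delta$ and Lemma 2 extend to all compactly supported probability measures on $(0,\infty)$. Call such a measure *admissible* if $\min\operatorname{supp}\nu\ge\epsilon\,\mathrm{AM}(\nu)$. The following is Theorem 3 of [1].

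**Theorem 3.** *For each $R>1$, every maximizer of $\Delta$ among admissible measures with $\max\operatorname{supp}\nu\le R\min\operatorname{supp}\nu$ is a two-point measure. The supremum of $\Delta$ over all admissible measures equals its supremum over the two-point ones. As $\epsilon\to0$, it is*

$$
\tfrac12\log_2\kappa-\tfrac12\log_2\ln\kappa-\tfrac12-\tfrac1{2\ln2}+o(1).
$$

*Without rotation, the supremum is $\frac12\log_2\kappa$.*

*Proof.* Scale so that $\min\operatorname{supp}\nu=1$. The constraint becomes $A:=\mathrm{AM}(\nu)\le\kappa$. Point masses have gap zero and are not maximizers, since two nearby atoms give a positive gap.

*Reduction to two atoms.* Suppose $\nu$ has at least three support points, the largest being $B$. For $y\in[A,B]$, let $\mu_y$ be the probability measure on $\{1,y\}$ with mean $A$. Strict concavity of $\ln$ gives $\mathrm{GM}(\mu_A)>\mathrm{GM}(\nu)>\mathrm{GM}(\mu_B)$. Choose $y\in(A,B)$ with $\mathrm{GM}(\mu_y)=\mathrm{GM}(\nu)$. Then $\mu_y$ satisfies the same constraints as $\nu$.

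We use the classical interpolation argument for Chebyshev systems [10]. Fix $s>0$, and choose $\alpha,\beta,\gamma$ so that

$$
\phi(x)=\ln(x+s)-\alpha-\beta x-\gamma\ln x
$$

satisfies $\phi(1)=\phi(y)=\phi'(y)=0$. This linear system is nonsingular because $\ln y\ne1-1/y$. By Rolle's theorem, $\phi'(x_0)=0$ for some $x_0\in(1,y)$. The polynomial

$$
x(x+s)\phi'(x)=x-(\beta x+\gamma)(x+s)
$$

vanishes at $x_0$ and $y$, and is negative at $-s$. So it is a negative multiple of $(x-x_0)(x-y)$. It follows that $\phi<0$ on $[1,\infty)\setminus\{1,y\}$, and so $\int\phi\,d\nu<0=\int\phi\,d\mu_y$. The two measures have the same AM and GM, so Lemma 2 gives $\Delta(\nu)<\Delta(\mu_y)$. This proves both structural claims.

*Asymptotics.* Consider $(1-q)\delta_1+q\delta_y$, and put $z=q(1-1/y)$ and $w=q\ln y$. Then $yz=A-1<\kappa$. Rescaling (9), with $1/y$ in place of $\epsilon$, gives

$$
D/\mathrm{GM}=\big(1+w+yg(z)\big)e^{-w}.
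$$

The series for $g$ gives $\frac12z^2\le g(z)\le\frac12(z^2+z^3)$. Since $z\le q$,

$$
\frac D{\mathrm{GM}}\le1+\frac\kappa2(q+q^2)e^{-q\ln y}\le1+\frac\kappa2\Big(\frac1{e\ln y}+\frac1{\ln^2y}\Big).
$$

If $y\ge\kappa/L^2$, this is at most $(1+o(1))\frac{\kappa}{2eL}$. Otherwise $D/\mathrm{GM}\le y<\kappa/L^2$, which is smaller for large $L$.

Conversely, take $q=1/L$ and $A=\kappa$. Then $w\to1$ and $yg(z)\sim\kappa/(2L)$. So the supremum of $D/\mathrm{GM}$ is $(1+o(1))\frac\kappa{2eL}$, as claimed.

Without rotation, $\mathrm{AM}/\mathrm{GM}\le\kappa$, and this value is approached by taking $A=\kappa$ and $y\to\infty$. ∎

Allowing unbounded support does not change these suprema. If $x$ is replaced by $\min(x,B)$ and $B\to\infty$, then $h_\nu$, $D$, AM and GM all converge monotonically.

## References

1. R. Li, *How Much Does Random Rotation Help GPTQ? Sharp Worst-Case Rate Gaps in the High-Rate Regime*, arXiv:2611.01669 (2026).
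2. O. Ordentlich and Y. Polyanskiy, *High-Rate Quantized Matrix Multiplication II*, arXiv:2605.13768 (2026).
3. C. M. Newman, *The distribution of Lyapunov exponents: exact results for random matrices*, Comm. Math. Phys. 103 (1986), 121–126.
4. V. Kargin, *Lyapunov exponents of free operators*, arXiv:0712.1378.
5. V. Gorin and Y. Sun, *Gaussian fluctuations for products of random matrices*, arXiv:1812.06532.
6. O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, *S-transform in finite free probability*, arXiv:2408.09337.
7. O. Arizmendi and S. G. G. Johnston, *Free probability via entropic optimal transport*, arXiv:2309.12196.
8. S. Dasgupta and A. Gupta, *An elementary proof of a theorem of Johnson and Lindenstrauss*, Random Structures & Algorithms 22 (2003), 60–65.
9. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge University Press, 1934.
10. S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.
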